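\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\wri}{wr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\newcommand{\stm}[2]{\par\medskip\noindent\textbf{#1.} {\itshape #2}\par\medskip}
\newcommand{\pf}[1]{\par\medskip\noindent\textit{#1.}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{Quantum deformations of fundamental groups and character rings of oriented $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent\textsf{ABSTRACT.} Kaiser computed the two-term skein module of an oriented $3$-manifold. We extend his theorem to the quotients of this module by arbitrary local relations, and further to graded ribbon categories. In each homology class the skein module is a graded piece of a classical trace ring, twisted by intersection with that class. This gives a sequence of deformed character rings leading from Przytycki's deformation of $H_1$ to the deformation of $\pi_1$. We also answer Kaiser's question about surfaces of bounded genus.

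\smallskip
\noindent\textsf{MATHSUBJECT CLASS.} 57K31, 57K10, 18M15
\end{small}

\section{Introduction}

Fix a compact connected oriented $3$-manifold $M$, with or without boundary. Put $\pi=\pi_1(M)$ and $R=\Z[q^{\pm1}]$. Links are framed and oriented, and may be empty.

Przytycki's quantum deformation of $\pi$ [P1] is the $R$-module $\cS(M)$ spanned by isotopy classes of links, subject to
$$K_+=q^2K_-,\qquad K^{(1)}=qK.$$
The first relation concerns a crossing change and the second a positive twist of the framing. Let $\lambda:H_2(M)\otimes H_1(M)\to\Z$ be the intersection pairing. For $a\in H_1(M)$ let $d(a)\geq0$ generate $\lambda(H_2(M),a)$. Let $\mathfrak b(M)$ be the set of finite multisets of conjugacy classes of $\pi$, and write $\mu(\alpha)$ for the total homology class of $\alpha\in\mathfrak b(M)$.

\stm{Theorem (Kaiser [K, Theorem 2])}{Let $\varepsilon(\alpha)\ge0$ be the gcd of the numbers $\lambda(z,\mu(\alpha))$, where $z$ is swept out by a self-homotopy of a member of $\alpha$. Then
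$$\cS(M)\cong\bigoplus_{\alpha\in\mathfrak b(M)}R/(q^{2\varepsilon(\alpha)}-1).$$}

\stm{Theorem (Przytycki [P2])}{If one also imposes $K_+=qK_0$, where $K_0$ is the smoothing, and gives the unknot the value $1$, then the quotient is $\bigoplus_{a\in H_1(M)}R/(q^{2d(a)}-1)$.}

Kaiser's isomorphism comes from an arbitrary choice of one link for each $\alpha$. As he points out, the resulting writhe is not compatible with smoothing. So his theorem does not describe any quotient in which strands are reconnected, not even Przytycki's. We construct one isomorphism that is compatible with all local relations.

For $\sigma$ in the symmetric group $S_p$, take a blackboard framed braid joining input $i$ to output $\sigma(i)$, and multiply it by $q^{-w}$, where $w$ is its exponent sum. Modulo the two relations above the result depends only on $\sigma$, and we call it $\sigma$. Every tangle in a ball then has the form $q^iO^j\sigma$, where $O$ is a split $0$-framed unknot. Thus a \emph{local relation} over a commutative $R$-algebra $k$ is an element of some group algebra $k[O]S_p$. For a set $I$ of local relations let $\cS_I(M)$ be the corresponding quotient of $\cS(M)\otimes_Rk$. It is graded by $H_1(M)$. A subscript $a$ will always denote the part of degree $a$.

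Choose a handle decomposition of $M$ with one $0$-handle. It gives a presentation $\pi=\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$ and $2$-cells $D_j$ with boundary $r_j$. Let $F$ be the free group on the $x_i$. For $a\in H_1(M)$ choose integers $e_j$ such that
$$\textstyle\sum_j z_je_j=\lambda(z,a)\quad\text{for all cellular cycles } z=\sum_j z_jD_j .$$
This is possible because the cycles form a direct summand of the chains. If $d(a)=0$ we take all $e_j=0$. Define
$$\Lambda_a=kF/(r_j-q^{2e_j}),\qquad \cT(\Lambda_a)=\mathrm{Sym}_k\big(\Lambda_a/[\Lambda_a,\Lambda_a]\big).$$
Here $[\Lambda_a,\Lambda_a]$ is the linear span of the commutators, and the class of $y\in\Lambda_a$ modulo this span is written $\tr(y)$. Both algebras are graded by $H_1(M)$. For $\sigma\in S_p$ let $\tr_\sigma(y_1,\dots,y_p)$ be the product of the elements $\tr(y_{i_1}\cdots y_{i_s})$ over the cycles $(i_1\dots i_s)$ of $\sigma$. Extend this notation linearly to $k[O]S_p$, with $O\mapsto\tr(1)$. Let $\cT_I(\Lambda_a)$ be the quotient ring of $\cT(\Lambda_a)$ by the trace identities
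$$\tr_{f\tau}(y_1,\dots,y_p)=0\qquad(f\in I\cap k[O]S_p,\ \tau\in S_p,\ y_i\in\Lambda_a).$$

\stm{Theorem 1}{For every $M$, $k$ and $I$ there is an isomorphism
$$\cS_I(M)\cong\bigoplus_{a\in H_1(M)}\cT_I(\Lambda_a)_a .$$
The isomorphism for $k=R$ and $I=\emptyset$ induces all the others.}

Both theorems quoted above are special cases, see section 4. Between them lies a sequence of further modules. Let $k=\C[q^{\pm1}]$ and $N\geq1$, and let $\cS_N(M)$ be defined by the local relations
$$O=N,\qquad \sum_{\sigma\in S_{N+1}}\mathrm{sgn}(\sigma)\,\sigma=0 .$$
For $N=1$ this is Przytycki's module with complex coefficients. For $\omega\in\C^*$ consider the subscheme of $GL_N(\C)^n$ given by the equations $r_j=\omega^{2e_j}\mathrm{Id}$. Let $X_N(a,\omega)$ be the degree $a$ part of its ring of conjugation invariant functions. For $\omega=1$ this ring is the $GL_N$-character ring of $\pi$.

\stm{Theorem 2}{\textbf{(a)} If $d(a)=0$ then $\cS_N(M)_a\cong\C[q^{\pm1}]\otimes X_N(a,1)$.

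\noindent\textbf{(b)} If $d(a)>0$ then $\cS_N(M)_a\cong\bigoplus_\omega X_N(a,\omega)$. The sum is over the solutions of $\omega^{2Nd(a)}=1$, and $q$ acts on $X_N(a,\omega)$ by $\omega$.

\noindent\textbf{(c)} The natural map $\cS(M)\to\prod_{N\geq1}\cS_N(M)$ is injective.}

Torsion in $\cS(M)$ is caused by singular tori, and torsion in $\cS_1(M)$ by surfaces of any genus. Kaiser asks [K, end of section 2] whether link theory can express the intermediate condition that all singular surfaces of genus at most $g$ are homologous into $\partial M$. The next theorem shows that adding local relations to $\cS(M)$ gives no such intermediate behaviour. As soon as a relation does more than fix the value of the unknot, surfaces of every genus take effect.

\stm{Theorem 3}{Let $k$ be a field in which $q$ is not a root of unity. Suppose that $I$ contains $O-\delta$ for some $\delta\in k$, and a non-zero element of some $kS_p$. Then $\cS_I(M)_a=0$ if $d(a)>0$, and $\cS_I(M)_a\cong\cT_I(k\pi)_a$ if $d(a)=0$.}

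A non-local two-term relation does give a positive answer. For $g\geq1$ let $\cS^{(g)}(M)$ be the quotient of $\cS(M)$ by the relations $K\cup J=K\cup J'$, where the knots $J,J'$ satisfy two conditions. They are freely homotopic in $M$. Further, $J'\cup-J$ bounds a connected oriented surface of genus $g-1$, embedded in $M\setminus K$, which induces both framings. An annulus is an isotopy, so $\cS^{(1)}(M)=\cS(M)$.

Let $\Sigma_g$ be the closed oriented surface of genus $g$. Let $\varepsilon_g(\alpha)\ge0$ be the gcd of the numbers $\lambda(z,\mu(\alpha))$, where $z$ is the class of a map $\Sigma_g\to M$ sending a non-separating simple closed curve to a member of $\alpha$. Thus $\varepsilon_1=\varepsilon$.

\stm{Theorem 4}{For every $g\geq1$,
$$\cS^{(g)}(M)\cong\bigoplus_{\alpha\in\mathfrak b(M)}R/(q^{2\varepsilon_g(\alpha)}-1).$$
This module is free if and only if every singular surface of genus at most $g$ is homologous into $\partial M$. Equivalently, $M$ contains no non-separating closed connected oriented surface of genus at most $g$.}

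\section{The general results}

Theorem 1 follows from a statement in which links are replaced by coloured graphs and $q$ by a quadratic form.

Let $k$ be a commutative ring and $A=\bigoplus_i\Z/n_i$ a finitely generated abelian group, with $n_i\geq0$. Let $\cC$ be a $k$-linear ribbon category, not necessarily additive. We assume that it is \emph{$A$-graded}: each object $X$ has a degree $|X|\in A$, degrees add under tensor products, and there are no non-zero morphisms between objects of different degrees. The skein module $\Sk(M;\cC)$ is spanned by the isotopy classes of $\cC$-coloured ribbon graphs in $M$. A linear combination of graphs that agree outside a ball is set to zero if its Reshetikhin--Turaev evaluation [T, Chapter I] in that ball is zero. This module is graded by $H_1(M;A)$.

A \emph{quadratic form} $Q:A\to k^*$ is a function
$$Q(x)=\prod_iq_i^{x_i^2}\prod_{i<j}q_{ij}^{x_ix_j},\qquad q_i^{2n_i}=q_i^{n_i^2}=q_{ij}^{n_i}=q_{ij}^{n_j}=1 .$$
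Put $b(x,y)=Q(x+y)Q(x)^{-1}Q(y)^{-1}$. Braided categorical groups with object group $A$ and automorphism group $k^*$ are classified by quadratic forms [JS, section 3]. Linearizing, we get a strict $A$-graded ribbon category $\cP_Q$, unique up to equivalence, with the following properties. It has objects of every degree, and each is invertible of dimension $1$. The morphisms between two objects of equal degree form a free module of rank one, generated by an isomorphism. The twist is $Q(x)$ and the double braiding is $b(x,y)$.

Let $\cC^Q$ be the ribbon category of pairs $(X,P)\in\cC\times\cP_Q$ with $|X|=|P|$. Its morphism modules are the tensor products of those of the two factors. If the twist of $\cC$ is trivial, then $\cC$ is symmetric, and in $\cC^Q$ twists and crossing changes are multiplications by $Q$ and $b$. Conversely, a graded ribbon category $\mathcal D$ with twist $Q(|X|)$ is equivalent to $\cC^Q$ for the symmetric category $\cC=\mathcal D^{1/Q}$. So all two-term theories of this kind arise from the construction.

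Let $H\subset M$ be the union of the $0$- and $1$-handles. A \emph{slide} of a graph $\Gamma\subset H$ is the graph $\Gamma'\subset H$ obtained by passing one edge across a cell $D_j$. If the edge has degree $x$, the slide has an associated chain $y=\pm xD_j\in C_2(M;A)$, and $[\Gamma']=[\Gamma]+\partial y$ in $H_1(H;A)$. For a homomorphism $\xi:C_2(M;A)\to k^*$ define the twisted module
$$\Sk^\xi(M;\cC)=\Sk(H;\cC)\big/\big(\Gamma'-\xi(y)\Gamma\big).$$
It is again graded by $H_1(M;A)$.

For $z\in H_2(M;A)$ and $a\in H_1(M;A)$ let $b(z\cdot a)$ be the image under $b$ of their intersection number in $A\otimes A$. Let $z_i\in H_2(M;\Z/n_i)$ be the components of $z$ and let $\beta z_i\in H_1(M)$ be their Bocksteins. Put
$$\nu(z)=\prod_{n_i>0}\big(q_i^{n_i}\big)^{z_i\cdot\beta z_i}.$$
Then $\nu(z)^2=1$, and $\nu=1$ if $A$ has no $2$-torsion.

\stm{Theorem 5}{Let $\cC$ be any $A$-graded ribbon category and $a\in H_1(M;A)$. Let $\xi_a:C_2(M;A)\to k^*$ be a homomorphism with $\xi_a(z)=\nu(z)\,b(z\cdot a)$ for all cycles $z$. Then
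$$\Sk(M;\cC^Q)_a\cong\Sk^{\xi_a}(M;\cC)_a .$$
Such a $\xi_a$ exists if $A$ is free or $k$ is an algebraically closed field.}

Now let $G$ be a complex reductive group and $Z$ a closed central subgroup with character group $A$. Let $\Rep G$ be the $A$-graded category of finite dimensional representations on which $Z$ acts by a character. A homomorphism $\xi:C_2(M;A)\to\C^*$ is a tuple $(\xi_j)\in Z^m$. Let $\Hom^\xi\subset G^n$ be the subscheme given by $r_j=\xi_j$, and let $\cX^\xi=\C[\Hom^\xi]^G$. The group $\Hom(\pi,Z)$ acts on $\Hom^\xi$ by multiplication. This grades $\cX^\xi$ by its character group $H_1(M;A)$.

\stm{Theorem 6}{For every quadratic form $Q:A\to\C^*$,
$$\Sk\big(M;(\Rep G)^Q\big)\cong\bigoplus_{a\in H_1(M;A)}\cX^{\xi_a}_a .$$}

For $SL_N$ the summands fit together to form a single character ring.

\stm{Theorem 7}{Let $M$ be closed, $G=SL_N(\C)$, $A=\Z/N$ and $Q(x)=q^{x^2}$, where $q^2$ is a primitive $N$-th root of unity and $q^{N^2}=1$. Then
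$$\Sk\big(M;(\Rep G)^Q\big)\cong\C[\Hom(\pi,PGL_N)]^{PGL_N}.$$}

\noindent\textbf{Remarks.} \textbf{(a)} For $N=2$ the module in Theorem 7 is the Kauffman bracket skein module at a primitive fourth root of unity. It has been studied in [Si], [Ma], [FKL] and [X], and we claim no novelty for that case. Comparing skein modules by means of linking numbers goes back to [Si] and [Ma]. Gradings by $H_1$ and twists by $H^2$ are used in Jordan's formulation of Langlands duality [J]. That a change of the quantum parameter mixes the two is an analogue of the Witten effect in gauge theory.

\noindent\textbf{(b)} We do not decide which of the summands in Theorem 2(b) are non-zero. This involves the existence of flat $PGL_N$-bundles with a prescribed obstruction class. Already for $N=2$ the known general existence theorem uses gauge theory [KM].

\section{Handle slides define a cocycle}

Here we prove Theorem 5.

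By general position a ribbon graph, or a ball containing a local relation, can be moved off the graph dual to the $2$- and $3$-handles, and hence into $H$. A generic isotopy meets the dual graph finitely often, each time in an interior point of an edge. Therefore, for any ribbon category, the skein module of $M$ is the quotient of the skein module of $H$ by the relations $\Gamma'=\Gamma$ for all slides.

Fix an orientation preserving embedding $H\subset\mathbb R^3$. A $\cC^Q$-coloured graph can be written as a pair $(\Gamma,P)$, where $\Gamma$ is a $\cC$-colouring and $P$ is a $\cP_Q$-colouring of the same graph with invertible coupons. For a graph in $H$ let $\langle P\rangle$ be the evaluation of $P$ in $\mathbb R^3$. It is a composite of isomorphisms, so it lies in $k^*$.

\stm{Lemma 1}{The rule $T(\Gamma,P)=\langle P\rangle\Gamma$ defines an isomorphism $T:\Sk(H;\cC^Q)\to\Sk(H;\cC)$ which preserves the grading by $H_1(H;A)$.}

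\pf{Proof} Consider pairs $(\Gamma_i,P_i)$ that agree outside a ball. Inside the ball let $\Gamma_i$ evaluate to $\phi_i$. There the $P_i$ evaluate to $t_ip$, for one isomorphism $p$ and units $t_i$. The ratio $\langle P_i\rangle/t_i$ is independent of $i$, and $\sum c_i\phi_i\otimes t_ip=0$ holds if and only if $\sum c_it_i\phi_i=0$. So $T$ matches the local relations of the two sides.

Every $\Gamma$ admits a colouring $P$. The element $\langle P\rangle^{-1}(\Gamma,P)$ does not depend on the choice. Indeed, the $\cP_Q$-colour of an edge can be changed by inserting an isomorphism and its inverse, and changing a coupon of $P$ multiplies $\langle P\rangle$ and $(\Gamma,P)$ by the same unit. This defines the inverse of $T$. \done

The disjoint curves $r_j\subset\partial H$, framed by $\partial H$, form a framed link in $\mathbb R^3$. Let $(\ell_{ij})$ be its linking matrix. Linking $r_j$ with cycles in the interior of $H$ defines a pairing $\lk:C_2(M)\times H_1(H)\to\Z$, and $\lk(D_i,\partial D_j)=\ell_{ij}$. Tensoring with $A$ and applying $b$ gives a bimultiplicative pairing
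$$B:C_2(M;A)\times H_1(H;A)\to k^* .$$
For $y=\sum y_jD_j$ and $u\in H_1(H;A)$ put
$$\psi(y)=\prod_jQ(y_j)^{\ell_{jj}}\prod_{i<j}b(y_i,y_j)^{\ell_{ij}},\qquad\kappa(y,u)=\psi(y)B(y,u).$$
Since $(\ell_{ij})$ is symmetric, $\psi(y+y')=\psi(y)\psi(y')B(y',\partial y)$. Hence
\begin{equation}\label{coc}
\kappa(y+y',u)=\kappa(y,u)\,\kappa(y',u+\partial y).
\end{equation}

\stm{Lemma 2}{If $P$ has class $u\in H_1(H;A)$ and $P'$ is a slide of $P$ with chain $y$, then $\langle P'\rangle=\kappa(y,u)\langle P\rangle$.}

\pf{Proof} After reversing the edge and dualizing its colour if necessary, $y=xD_j$, where $x$ is the degree of the edge. The graph $P'$ is a band sum of $P$ with a copy of $r_j$ of the same colour as the edge. This colour is invertible of dimension $1$, so the band move does not change the evaluation. Thus $\langle P'\rangle=\langle P\sqcup r_j\rangle$. Splitting $r_j$ from $P$ by crossing changes produces the factor $B(y,u)$. Since $b(x,x)=Q(x)^2$, unknotting and untwisting $r_j$ produces the factor $Q(x)^{\ell_{jj}}=\psi(y)$. \done

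\stm{Lemma 3}{Let $z\in C_2(M;A)$ be a cycle and let $u\in H_1(H;A)$ represent $a$. Then $\kappa(z,u)^{-1}=\nu(z)\,b(z\cdot a)$.}

\pf{Proof} The boundaries of the cells of $z$ form a $1$-cycle which bounds a chain $c$ in $H$, with coefficients in $A$. Its linking number with $u$ is $c\cdot u$. The homology class $z$ is represented by the cells of $z$ together with $-c$, and the cells miss $u$. So the linking number equals $-z\cdot a$, and $B(z,u)^{-1}=b(z\cdot a)$.

Lift the component $z_i\in C_2(M;\Z/n_i)$ to an integral chain $\tilde z_i$, and write $\partial\tilde z_i=n_iv_i$. For $n_i>0$ the cycle $v_i$ represents $\beta z_i$. Expanding the definition of $\psi$ gives
$$\psi(z)=\prod_iq_i^{\lk(\tilde z_i,\partial\tilde z_i)}\prod_{i<j}q_{ij}^{\lk(\tilde z_i,\partial\tilde z_j)}=\prod_i\big(q_i^{n_i}\big)^{\lk(\tilde z_i,v_i)},$$
because $q_{ij}^{n_j}=1$. By the first paragraph $\lk(\tilde z_i,v_i)\equiv-z_i\cdot\beta z_i$ modulo $n_i$. So $\psi(z)^{-1}=\nu(z)$. \done

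\pf{Proof of Theorem 5} By (\ref{coc}) and Lemma 3, the map $z\mapsto\nu(z)b(z\cdot a)$ is a homomorphism on the cycles. If $A$ is free, the cycles are a direct summand of $C_2(M;A)$. If $k$ is an algebraically closed field, $k^*$ is divisible. In both cases an extension $\xi_a$ exists.

Choose $u_0\in H_1(H;A)$ representing $a$. The classes representing $a$ are those of the form $u_0+\partial y$. Define
$$t(u_0+\partial y)=\kappa(y,u_0)^{-1}\xi_a(y)^{-1}.$$
By (\ref{coc}) and Lemma 3 this does not change when a cycle is added to $y$, so $t$ is well defined. By (\ref{coc}) again, for every $u$ representing $a$,
$$t(u+\partial y)\,\kappa(y,u)=t(u)\,\xi_a(y)^{-1}.$$
On the part of $\Sk(H;\cC^Q)$ lying over $a$ put
$$\Phi(\Gamma,P)=t([\Gamma])\,\langle P\rangle\,\Gamma .$$
By Lemma 1 this is an isomorphism onto the part of $\Sk(H;\cC)$ lying over $a$. For a slide with chain $y$ of a graph of class $u$, Lemma 2 gives
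$$\Phi\big((\Gamma',P')-(\Gamma,P)\big)=t(u)\langle P\rangle\xi_a(y)^{-1}\big(\Gamma'-\xi_a(y)\Gamma\big).$$
So $\Phi$ maps the slide relations onto the twisted slide relations, up to units. \done

\section{Computation of the twisted modules}

\pf{Proof of Theorem 1} Let $\cB$ be the $k$-linear category of framed oriented tangles modulo crossing changes and changes of framing. It is $\Z$-graded by the signed number of end points. Its morphism modules are free over $k[O]$ on the matchings of inputs with outputs.

Let $Q(x)=q^{x^2}$. For $\cP_Q$ we take the category with object set $\Z$, scalar morphisms, braiding $q^{xy}$ and twist $q^{x^2}$. The evaluation functor from framed tangles to $\cB^Q$ respects the two defining relations of $\cS(M)$, and sends the spanning elements $O^j\sigma$ of section 1 to a basis. So $\cB^Q$ is the category of tangles modulo these two relations. Filling coupons with tangles, we obtain
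$$\cS_I(M)=\Sk\big(M;(\cB/I)^Q\big).$$
In Theorem 5 we may take $\xi_a(D_j)=q^{2e_j}$. It remains to compute $\Sk^{\xi_a}(M;\cB/I)$.

The module $\Sk(H;\cB)$ is free on the homotopy classes of links in $H$. Thus it equals $\cT(kF)$, a link being the product of the traces of its components. The twisted slide relations are
$$\big(\tr(wr_j^{\pm1})-q^{\pm2e_j}\tr(w)\big)X,$$
for all $w\in F$ and all monomials $X$. Dividing by them gives $\cT(\Lambda_a)$.

Now place $f\in I$ in a ball in $H$. Outside the ball there are closed components, with product of traces $X$, and arcs. Let the arc starting at output $i$ end at input $\tau(i)$ and represent $y_i\in F$. The relation then reads $X\tr_{f\tau}(y_1,\dots,y_p)=0$, and all $X$, $\tau$ and $y_i$ occur. Hence $\Sk^{\xi_a}(M;\cB/I)=\cT_I(\Lambda_a)$.

For a link $K=\bigcup K_i\subset H$ of class $a$ the isomorphism is
\begin{equation}\label{phi}
\Phi(K)=t([K])\;q^{\wri(K)}\prod_i\tr(K_i).
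\end{equation}
Here $\wri(K)$ is the total writhe in $\mathbb R^3$, and $t([K])$ is a power of $q$ depending only on $[K]\in H_1(H)$. This formula involves neither $k$ nor $I$. \done

Let $E_a$ be the quotient of the group $F\times\langle q\rangle$ by the relations $r_j=q^{2e_j}$. It is a central extension of $\pi$ by a cyclic group. For $k=R$ we have $\Lambda_a=\Z E_a$. The next lemma is a form of Hopf's description of $H_2$.

\stm{Lemma 4}{Let $u_1,v_1,\dots,u_g,v_g\in F$. Then $\prod_i[u_i,v_i]=q^s$ in $E_a$ if and only if $s=2\lambda(z,a)$, where $z$ is the class of some map $\Sigma_g\to M$ restricting to the loops $u_i,v_i$ on the standard generators.}

\pf{Proof} The equation in $E_a$ means that $\prod[u_i,v_i]$ is, in $F$, a product of conjugates of the $r_j^{\pm1}$ whose net exponents $z_j$ satisfy $s=2\sum z_je_j$. Such a product describes an extension over the $2$-cell of $\Sigma_g$ with cellular cycle $\sum z_jD_j$. By cellular approximation every extension is homotopic to one of this form. \done

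We can now recover the two known theorems. The module $\Z E_a/[\Z E_a,\Z E_a]$ is free abelian on the conjugacy classes of $E_a$. Those lying over a conjugacy class $\gamma$ of $\pi$ form one orbit of $\langle q\rangle$. By Lemma 4 with $g=1$, the stabilizer consists of the elements $q^{2\lambda(z,a)}$, with $z$ swept out by a self-homotopy of $\gamma$. So the module is a sum of cyclic $R$-modules, one for each $\gamma$. The degree $a$ part of its symmetric algebra is $\bigoplus_{\mu(\alpha)=a}R/(q^{2\varepsilon(\alpha)}-1)$, which is Kaiser's theorem.

Przytycki's relations become $\tr(yy')=\tr(y)\tr(y')$ and $\tr(1)=1$. Then $\cT_I(\Lambda_a)$ is the largest commutative quotient of $\Lambda_a$. Each of its graded pieces is $R/(q^{2d(a)}-1)$.

\medskip
We turn to reductive groups. For a commutative $\C$-algebra $k$ and $\xi_j\in\Hom(A,k^*)$, define $\Rep G$ and $\cX^\xi$ over $k$ in the same way as in section 2.

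\stm{Lemma 5}{There is a graded isomorphism $\Sk^\xi(M;\Rep G)\cong\cX^\xi$.}

\pf{Proof} A coloured graph in $H$ defines an invariant function on $\Hom(F,G)=G^n$, by contracting holonomies with coupons. This is the usual spin network construction [B], and it gives an isomorphism $\Sk(H;\Rep G)\cong k[G^n]^G$. Indeed, the skein module is spanned by graphs with one irreducible edge $V_i$ through each $1$-handle and a single coupon. So it is a quotient of $\bigoplus(\bigotimes_iV_i\otimes V_i^*)^G$, which maps isomorphically to $k[G^n]^G$ by the Peter--Weyl theorem.

Cutting open an edge of colour $V$ gives an equivariant map $\phi:G^n\to\End V$, and by the same theorem these maps span $(k[G^n]\otimes\End V)^G$. The twisted slide relations are the functions $\tr_V\big(\phi\cdot(r_j-\xi_j)\big)$. Slides in the opposite direction give the same expressions for $V^*$. The equivariant map
$$\bigoplus_{j,V}k[G^n]\otimes\End V\to k[G^n],\qquad\phi\mapsto\tr_V\big(\phi\cdot(r_j-\xi_j)\big),$$
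has the ideal of $\Hom^\xi$ as its image. Taking $G$-invariants is exact. So the relations span the invariant part of this ideal, and the quotient is $\cX^\xi$. \done

Theorem 6 follows from Theorem 5 and Lemma 5.

\stm{Lemma 6}{Suppose that the $k$-algebra $\Lambda_a$ maps to the $N\times N$ matrices over a commutative $k$-algebra $k'$. Then $q^{2Nd(a)}=1$ in $k'$.}

\pf{Proof} Choose a cycle $z=\sum z_jD_j$ with $\lambda(z,a)=d(a)$. The word $\prod r_j^{z_j}$ lies in $[F,F]$, so it has determinant $1$. It is also the scalar $q^{2d(a)}$. \done

\pf{Proof of Theorem 2(a) and (b)} Let $I$ be the relations defining $\cS_N(M)$. By the first and second fundamental theorems of invariant theory [Pr], $\cB/I$ is the full subcategory of $\Rep GL_N$ on the mixed tensor powers of the standard representation. Every irreducible representation is a summand of one of these, so the two categories have the same twisted skein modules. Theorem 5 and Lemma 5, over $k=\C[q^{\pm1}]$, give $\cS_N(M)_a\cong\cX^\xi_a$ with $\xi_j=q^{2e_j}$.

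If $d(a)=0$ then $\xi=1$, and (a) follows. If $d(a)>0$, apply Lemma 6 to the coordinate ring of $\Hom^\xi$. It shows that $q^{2Nd(a)}-1$ annihilates $\cX^\xi$. This polynomial has simple roots, so the module is the sum of its specializations at these roots. \done

\noindent\textbf{Example.} Let $M=T^3$ and let $K$ be the third coordinate circle, of class $a$. Then $d(a)=1$. We may take $\Lambda_a$ to be generated by invertible elements $x,y,w$, with $w$ central and $xy=q^2yx$. The knot $K$ is a unit times $\tr(w)$. For every $\omega$ with $\omega^{2N}=1$, the clock and shift matrices together with $w=\mathrm{Id}$ give a representation at $q=\omega$ with $\tr(w)=N\neq0$. So the annihilator of $K$ in $\cS_N(T^3)$ is exactly $(q^{2N}-1)$. Thus the exponent in Theorem 2(b) cannot be lowered for any $N$. In $\cS(T^3)$ the same knot generates a free summand.

\section{Finite rank and trace identities}

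For Theorem 2(c) we use three published facts.

\begin{enumerate}
\item[(i)] Fundamental groups of compact orientable $3$-manifolds are conjugacy separable [HWZ]. In particular this holds for all subgroups of finite index in $\pi$.
\item[(ii)] If a group and all its subgroups of finite index are conjugacy separable, then it has the following property [Mi, Proposition 3.2]. Given an element $x$ and a normal subgroup $U$ of finite index, there is a normal subgroup $L\subset U$ of finite index such that every element commuting with $x$ modulo $L$ lies in $C(x)U$. Here $C(x)$ is the centralizer.
\item[(iii)] The group $\pi$ is good in the sense of Serre, see [AFW]. In particular, every class in $H^2(\pi;C)$ with $C$ finite vanishes on a subgroup of finite index.
\end{enumerate}

\stm{Lemma 7}{A central extension $E$ of $\pi$ by a finite group $C$ is conjugacy separable.}

\pf{Proof} Bars denote images in $\pi$. By (iii) the extension splits over a subgroup of finite index. So $E$ has a normal subgroup $U$ of finite index with $U\cap C=1$.

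Let $x,y\in E$ be conjugate in every finite quotient. By (i) we may assume $y=xt$ with $t\in C$. Choose $L\subset\bar U$ for $\bar x$ as in (ii), and let $U'$ be its preimage in $U$. This is a normal subgroup of finite index in $E$. There is $c\in E$ with $cxc^{-1}\equiv xt$ modulo $U'$. Then $\bar c$ commutes with $\bar x$ modulo $L$. So $c=c_0u$ with $u\in U$ and $\bar c_0\in C(\bar x)$. Hence $c_0xc_0^{-1}=xt'$ for some $t'\in C$. Reducing modulo $U$ shows $t'=t$. \done

\pf{Proof of Theorem 2(c)} Let $0\neq X\in\cS(M)_a$. By the decomposition into modules $R/(q^{2\varepsilon}-1)$, there is a root of unity $\omega$ such that $X$ remains non-zero after the specialization $q\mapsto\omega$. Let $s$ be the order of $\omega$ and put $E=E_a/\langle q^s\rangle$. By Theorem 1 the specialization of $X$ is a non-zero element of $\mathrm{Sym}_\C V$. Here $V$ is the $\omega$-eigenspace of $q$ in the vector space with basis the conjugacy classes of $E$. We have $V\ne0$: for $a=0$ this holds because all $e_j=0$, and for $a\neq0$ because $X$ has no constant term. Choose a non-zero finite dimensional subspace $W\subset V$ with $X\in\mathrm{Sym}\,W$.

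By Lemma 7 a non-zero element of $V$ remains non-zero in some finite quotient of $E$. Some irreducible character of that quotient does not vanish on it, and $q$ must act by $\omega$ in the corresponding representation. So the characters of the non-zero finite dimensional representations of $E$ with $q=\omega$ span $W^*$. They are closed under addition, hence Zariski dense in $W^*$. Therefore the polynomial $X$ is non-zero at one such character, say of dimension $N$. Traces of $N\times N$ matrices satisfy the identities defining $\cS_N$. By the last sentence of Theorem 1, the image of $X$ in $\cS_N(M)$ is non-zero. \done

\pf{Proof of Theorem 3} If $d(a)=0$ then $\Lambda_a=k\pi$, and the claim is Theorem 1. Let $d(a)>0$, and let $0\neq f\in I\cap kS_p$. We may assume $p\geq1$. For $s\geq p$ let $I_s\subset kS_s$ be the two-sided ideal generated by $f$. Its elements are consequences of $f$, so we may assume $I_s\subset I$.

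We bound the codimension of $I_s$ by Latyshev's argument [L]. Multiplying $f$ by a permutation, we may assume that the order reversing permutation has non-zero coefficient. Suppose that $\sigma\in S_s$ has a decreasing subsequence of length $p$. Applying $f$ to that subsequence expresses $\sigma$, modulo $I_s$, through lexicographically smaller permutations. So $kS_s/I_s$ is spanned by the permutations without such a subsequence. Each of these is a union of $p-1$ increasing subsequences, and is determined by the resulting colourings of positions and values. Hence the codimension is at most $(p-1)^{2s}$.

For large $s$ this is less than $(s-1)!$, so $I_s$ contains a non-zero combination of $s$-cycles. This gives a non-zero multilinear non-commutative polynomial $P$ with
$$\tr\big(P(y_1,\dots,y_{s-1})\,y_s\big)=0\quad\text{in }\cT_I(\Lambda_a)$$
for all $y_i\in\Lambda_a$. Let $J$ be the set of $y\in\Lambda_a$ such that $\tr(yy')=0$ in $\cT_I(\Lambda_a)$ for all $y'$. It is a two-sided ideal, and $\Lambda_a/J$ satisfies the identity $P=0$.

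Suppose that $\Lambda_a/J\neq0$, and pass to a simple quotient. A simple unital algebra with a polynomial identity is finite dimensional over its centre [Ka]. Lemma 6, applied to its regular representation, shows that $q$ is a root of unity. This contradicts the hypothesis. So $J=\Lambda_a$ and all traces vanish. Then $\cT_I(\Lambda_a)$ is concentrated in degree $0$, whereas $a\neq0$. \done

\section{The indeterminacy from surfaces of higher genus}

\pf{Proof of Theorem 4} Fix $a$ and identify $\cS(M)_a$ with $\cT(\Z E_a)_a$ by (\ref{phi}). Consider a relation $K\cup J=K\cup J'$, given by a surface $Y$. Since $Y$ is a thickened graph, we may isotope $K\cup Y$ into $H$.

The knots $J$ and $J'$ are homologous in $H\setminus K$. So they have the same class in $H_1(H)$ and the same linking number with $K$. Let $Y^+$ be a normal push-off of $Y$. It is disjoint from $Y$, so
$$\lk(J,J^+)=\lk(J',J^+)=\lk(J',J'^+).$$
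Thus the scalar factors in (\ref{phi}) agree for the two links. Up to a unit, the relation becomes
$$\big(\tr(w')-\tr(w)\big)X=0,\qquad w'=w\prod_{i=2}^g[u_i,v_i].$$
Here $w,u_i,v_i\in F$, the words $w$ and $w'$ are conjugate in $\pi$, and $X$ is a monomial such that $\tr(w)X$ has degree $a$. All such data occur, because any map of a spine of $Y$ to $H\setminus K$ can be made an embedding and thickened.

The words $w$ and $w'$ are conjugate in $\pi$ exactly if $w'=q^scwc^{-1}$ in $E_a$ for some $c\in F$ and $s\in\Z$. This equation is equivalent to
$$[c,w^{-1}]\prod_{i=2}^g[u_i,v_i]=q^s ,$$
and it turns the relation into $(q^s-1)\tr(w)X=0$. By Lemma 4 the exponents $s$ that occur are the numbers $2\lambda(z,a)$, where $z$ is the class of a map $\Sigma_g\to M$ sending a non-separating simple closed curve to $w$. They include the exponents coming from tori. This proves the formula for $\cS^{(g)}(M)$.

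The criterion for freeness now follows as in [K, section 1]. By duality, a class $z$ comes from $H_2(\partial M)$ if and only if $\lambda(z,\cdot)=0$. If this holds for all singular surfaces of genus at most $g$, then $\varepsilon_g=0$. Otherwise, after composing with a pinch map, there is a map $\Sigma_g\to M$ of class $z$ and a conjugacy class $\gamma'$ with $\lambda(z,\gamma')\neq0$. Let $\gamma$ be the image of a non-separating curve. Then $\varepsilon_g$ is non-zero on $[\gamma]$ or on $[\gamma,\gamma']$, and the module has torsion.

Finally, the singular and the embedded Thurston norms on $H_2(M)$ agree [G, Corollary 6.18]. So such a class $z$ is represented by an embedded surface of norm at most $2g-2$. All its components have genus at most $g$, and one of them meets $\gamma'$ non-trivially. Conversely, a non-separating surface meets some loop exactly once. \done

\noindent\textbf{Remark.} A singular torus can have non-zero intersection number with a curve lying on it, even if $\pi_2(M)=0$. Let $M$ be the quotient of $\mathbb R^3/\Z^3$ by $(x,y,z)\mapsto(x+\frac12,-y,-z)$. The preimage of the curve $(1,1,0)$ has class $(2,0,0)$. So this curve meets the torus spanned by $(1,1,0)$ and $(0,0,1)$ with intersection number $\pm2$. Hence Theorem 5 of the arXiv version of [K], which attributes the indeterminacy of the self-writhe to spheres alone, needs an additional hypothesis. We have not used that theorem. Manifolds of this kind are also exceptional in Schneiderman's work [Sc].

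\section{The case of $SL_N$}

\pf{Proof of Theorem 7} Let $Z$ be the centre of $SL_N$ and $\zeta=e^{2\pi i/N}$. The preimage of $\Hom(\pi,PGL_N)$ in $SL_N^n$ is the disjoint union of the schemes $\Hom^\xi$, and it is a Galois cover with group $Z^n$. A $3$-cell gives an identity among the relators, so $\Hom^\xi$ is empty unless $\xi$ is a cocycle. The group $Z^n$ changes $\xi$ by coboundaries, with stabilizer $\Hom(\pi,Z)$. Hence
$$\C[\Hom(\pi,PGL_N)]^{PGL_N}\cong\bigoplus_{[\xi]\in H^2(M;Z)}\cX^\xi_0 .$$
Since $q^2$ is primitive, Poincar\'e duality shows that $a\mapsto[\xi_a]$ is a bijection $H_1(M;\Z/N)\to H^2(M;Z)$. By Theorem 6 it suffices to find a unit of degree $a$ in $\cX^{\xi}$ for $\xi=\xi_a$. We obtain it from the Chern--Simons invariant.

Since $H^3(M;\Z)$ is torsion free, $\xi=\zeta^e$ for an integral cocycle $e$. Choose a line bundle $L$ with connection, trivial over $H$, whose $N$-th root over the $j$-th $2$-handle has holonomy $\zeta^{e(D_j)}$ along $r_j$, and with $c_1(L)=\pm[e]$. A point $\rho\in\Hom^\xi$ defines a bundle $V_\rho$ with connection. Over $H$ it is the flat bundle of $\rho$. Over each further handle it is the sum of $N$ copies of an $N$-th root of $L$. The equations $r_j=\xi_j$ say that the holonomies match on the attaching annuli, and there is no condition on the attaching spheres. The curvature of $V_\rho$ is scalar and $\det V_\rho\cong L$.

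Let $\hat c_i$ be the Cheeger--Simons classes [CS], with values in $\C/\Z$, and put
$$h(\rho)=\exp\big(2\pi i\,\langle\hat c_2(V_\rho),[M]\rangle\big).$$
Along a smooth path of connections, with derivative $\dot\nabla$ and curvature $\Omega$, the derivative of $\langle\hat c_2,[M]\rangle$ is a constant multiple of
$$\int_M\tr(\dot\nabla\wedge\Omega)-\tr\dot\nabla\wedge\tr\Omega .$$
In our situation $\Omega$ is scalar and $\tr\dot\nabla=0$, so this vanishes. Thus $h$ is constant on the connected components of $\Hom^\xi$. It is therefore a combination of idempotents, and a unit of $\cX^\xi$.

Let $x\in H^1(M;\Z/N)$, and let $L_x$ be the flat line bundle with holonomy $\zeta^x$. Then $V_{\zeta^x\rho}=V_\rho\otimes L_x$, and
$$\hat c_2(V_\rho\otimes L_x)=\hat c_2(V_\rho)+(N-1)\,\hat c_1(L)\hat c_1(L_x)+\tbinom N2\hat c_1(L_x)^2 .$$
The class $\hat c_1(L_x)$ is the flat character $\pm x/N$, with characteristic class $\pm\beta x$. The product of a flat character with another character is, up to sign, its cup product with the characteristic class of the latter [CS]. Let $z\in H_2(M;\Z/N)$ be dual to $x$. Since $\zeta^{\binom N2}=(-1)^{N-1}=q^N$, we get
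$$\frac{h(\zeta^x\rho)}{h(\rho)}=\xi(z)^{\pm1}\,\nu(z)=b(z\cdot a)^{\pm1}=q^{\pm2\langle x,a\rangle}.$$
The sign depends only on conventions, and not on $x$ or $\rho$. As $q^2$ is a primitive $N$-th root of unity, some power of $h$ transforms by $\zeta^{\langle x,a\rangle}$. This power is a unit of degree $a$. \done

\begin{small}
\bigskip
\centerline{\textsc{REFERENCES}}

\begin{description}
\item[{[AFW]}] \textsc{M. Aschenbrenner, S. Friedl, H. Wilton}. \textsl{$3$-manifold groups}. EMS Series of Lectures in Mathematics, 2015.
\item[{[B]}] \textsc{J. Baez}. \textsl{Spin networks in gauge theory}. Adv. Math. 117, 1996, 253--272.
\item[{[CS]}] \textsc{J. Cheeger, J. Simons}. \textsl{Differential characters and geometric invariants}. Lecture Notes in Math. 1167, Springer 1985, 50--80.
\item[{[FKL]}] \textsc{C. Frohman, J. Kania-Bartoszynska, T. L\^e}. \textsl{Skein algebras of three-manifolds at 4th roots of unity}. Preprint.
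\item[{[G]}] \textsc{D. Gabai}. \textsl{Foliations and the topology of $3$-manifolds}. J. Differential Geom. 18, 1983, 445--503.
\item[{[HWZ]}] \textsc{E. Hamilton, H. Wilton, P. Zalesskii}. \textsl{Separability of double cosets and conjugacy classes in $3$-manifold groups}. J. London Math. Soc. 87, 2013, 269--288.
\item[{[J]}] \textsc{D. Jordan}. \textsl{Langlands duality for skein modules of $3$-manifolds}. arXiv:2302.14734.
\item[{[JS]}] \textsc{A. Joyal, R. Street}. \textsl{Braided tensor categories}. Adv. Math. 102, 1993, 20--78.
\item[{[K]}] \textsc{U. Kaiser}. \textsl{Quantum deformations of fundamental groups of oriented $3$-manifolds}. Trans. Amer. Math. Soc. 356, 2004, 3869--3880. Numbering as in arXiv:math/0202293.
\item[{[Ka]}] \textsc{I. Kaplansky}. \textsl{Rings with a polynomial identity}. Bull. Amer. Math. Soc. 54, 1948, 575--580.
\item[{[KM]}] \textsc{P. Kronheimer, T. Mrowka}. \textsl{Knots, sutures, and excision}. J. Differential Geom. 84, 2010, 301--364.
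\item[{[L]}] \textsc{V. N. Latyshev}. \textsl{On Regev's theorem on identities in a tensor product of PI-algebras}. Uspekhi Mat. Nauk 27, no. 4, 1972, 213--214.
\item[{[Ma]}] \textsc{J. March\'e}. \textsl{The Kauffman skein algebra of a surface at $\sqrt{-1}$}. Math. Ann. 351, 2011, 347--364.
\item[{[Mi]}] \textsc{A. Minasyan}. \textsl{Hereditary conjugacy separability of right angled Artin groups and its applications}. Groups Geom. Dyn. 6, 2012, 335--388.
\item[{[Pr]}] \textsc{C. Procesi}. \textsl{The invariant theory of $n\times n$ matrices}. Adv. Math. 19, 1976, 306--381.
\item[{[P1]}] \textsc{J. Przytycki}. \textsl{Algebraic topology based on knots: an introduction}. Proceedings of Knots 96, 1997, 279--297.
\item[{[P2]}] \textsc{J. Przytycki}. \textsl{A $q$-analogue of the first homology group of a $3$-manifold}. Contemp. Math. 214, 1998, 135--143.
\item[{[Sc]}] \textsc{R. Schneiderman}. \textsl{Algebraic linking numbers of knots in $3$-manifolds}. Algebr. Geom. Topol. 3, 2003, 921--968.
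\item[{[Si]}] \textsc{A. Sikora}. \textsl{Skein modules at the 4th roots of unity}. J. Knot Theory Ramifications 13, 2004, 571--585.
\item[{[T]}] \textsc{V. Turaev}. \textsl{Quantum invariants of knots and $3$-manifolds}. de Gruyter 1994.
\item[{[X]}] \textsl{Kauffman bracket skein modules at fourth roots of unity and $\mathrm{PSL}_2(\C)$-character varieties}. Preprint, arXiv:2612.22275.
\end{description}
\end{small}

\end{document}
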